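# Complete Metrics of Constant Positive Scalar Curvature on Manifolds with Cylindrical Ends

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct complete conformal metrics of constant positive scalar curvature on manifolds with cylindrical ends of arbitrary cross-section. It suffices that an inequality of Aubin type holds or, apart from one borderline case, that a mass matrix has a positive eigenvalue. No nondegeneracy is assumed. We also show that the resulting ends need not be asymptotically periodic.

## 1. Introduction

On a noncompact manifold, the Yamabe problem asks for a complete metric of constant scalar curvature in a given conformal class. For positive curvature, the best understood case is a closed manifold with finitely many points removed. Schoen [19] solved the problem on punctured spheres by joining infinite chains of round spheres, and Mazzeo and Pacard [16] found a second construction. Mazzeo, Pollack and Uhlenbeck [17] and Ratzkin [18] glued nondegenerate solutions together, while Byde [4] and Silva Santos [21] attached ends to other closed manifolds. Recently Chen and Ma [6] treated every closed manifold of positive Yamabe constant with at least two punctures; see also the results announced in [11].

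A neighborhood of a puncture is conformal to an asymptotically cylindrical end over the round sphere. Much less is known for other cross-sections. Akutagawa and Botvinnik [1] noted the difficulty of the complete problem and studied minimizers instead, which are incomplete when the curvature is positive. Chruściel and Mazzeo [7] solved the Lichnerowicz equation on such manifolds by barrier methods, and left aside the positive Yamabe problem as requiring different techniques. We know of no earlier existence theorem in a prescribed conformal class with non-round ends, except for periodic solutions on the product cylinder itself. Here we prove one for all cross-sections.

Let $(M,g)$ be connected, of dimension $n\ge3$. Suppose that the complement of a compact domain $M_0$ consists of ends $E_i=(0,\infty)\times Y_i$, $1\le i\le k$, where each $(Y_i,h_i)$ is closed and connected. Let $\mathcal C_i=(\mathbf R\times Y_i,\,dt^2+h_i)$. We assume that $g-dt^2-h_i$ and all its derivatives are $O(e^{-\delta_it})$ on $E_i$. Put
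$$L=-\Delta+c_nR,\qquad c_n=\frac{n-2}{4(n-1)},\qquad p=\frac{n+2}{n-2}.$$
The metric $u^{4/(n-2)}g$ has scalar curvature $1/c_n$ exactly when
$$Lu=u^p.\tag{1.1}$$
We look for solutions with $0<\inf u\le\sup u<\infty$. They give complete metrics of bounded geometry.

A necessary condition, which we assume throughout, is that the Yamabe constant
$$\Lambda(M)=\inf_{0\ne u\in C_c^\infty(M)}\|u\|_{L^{p+1}}^{-2}\int_M uLu$$
is positive. Translating test functions gives $\Lambda(M)\le\Lambda(\mathcal C_i)$, and as always $\Lambda(\mathcal C_i)\le\Lambda(\mathbf S^n)$. Since $\Lambda(\mathcal C_i)>0$, the lowest eigenvalue of $-\Delta_{h_i}+c_nR_{h_i}$ is positive. We write it as $\gamma_i^2$ with $\gamma_i>0$, and normalize its positive eigenfunction by $2\gamma_i\int_{Y_i}\varphi_i^2=1$.

When $\delta_i>2\gamma_i$ for all $i$, there are unique solutions of $L\psi_j=0$ with
$$\psi_j=\begin{cases}(e^{\gamma_jt}+A_{jj}e^{-\gamma_jt})\varphi_j+o(e^{-\gamma_jt})&\text{on }E_j,\\ A_{ij}e^{-\gamma_it}\varphi_i+o(e^{-\gamma_it})&\text{on }E_i,\ i\ne j.\end{cases}\tag{1.2}$$
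We call $A=(A_{ij})$ the *mass matrix*. Finally, set
$$\mathcal H_i(t)=\int_{\{t\}\times Y_i}\Big(\tfrac12|\nabla_{h_i}u|^2+\tfrac12c_nR_{h_i}u^2-\tfrac12(\partial_tu)^2-\tfrac{u^{p+1}}{p+1}\Big)dv_{h_i}.$$
For a bounded positive solution of (1.1) we have $\mathcal H_i'=O(e^{-\delta_it})$. The limit $\mathcal P_i(u)=\lim_{t\to\infty}\mathcal H_i(t)$ is the *Pohozaev invariant* of the end.

**Theorem 1.1.** *Suppose that $\Lambda(M)>0$ and that one of the following holds.*

*(I) $\delta_i>\gamma_i$ and $\Lambda(M)<\Lambda(\mathcal C_i)$ for every $i$.*

*(II) $\delta_i>2\gamma_i$ for every $i$, and $A$ has a positive eigenvalue. If $k=2$, assume also that $A_{11}$ and $A_{22}$ are not both zero.*

*Then (1.1) has a smooth solution with $0<\inf u\le\sup u<\infty$. Thus $g$ is conformal to a complete metric of constant positive scalar curvature and bounded geometry.*

*In case (I), the invariants $\mathcal P_i(u)$ can be any sufficiently small positive numbers. In case (II), they can be $\varepsilon\gamma_i\hat q_i(A\hat q)_i$, where $\hat q$ is any point of an open dense subset of the nonempty cone $\{q>0,\ Aq>0\}$ and $0<\varepsilon<\varepsilon_0(\hat q)$.*

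**Remark 1.2.**

- For exact product ends the decay conditions are automatic. Then (I) is the inequality under which [1, Theorem A] gives an incomplete minimizer.
- Neither strict inequality can be relaxed. The Eguchi–Hanson metric is conformal to a metric with one end over $\mathbf{RP}^3$, with $\gamma=1$, $\delta=4$, $\Lambda(M)>0$ and $A=0$. By [8, Theorem 1.1], a complete noncompact Ricci-flat four-manifold other than $\mathbf R^4$ carries no positive solution of (1.1).
- Some cases remain undecided. We do not treat slower decay, manifolds for which both inequalities fail, or the exception in (II). In particular the theorem does not contain [6], since a general puncture has $\delta=2$ and $\gamma=(n-2)/2$.

One round end can force (II), whatever the other cross-sections are.

**Corollary 1.3.** *Suppose that $\Lambda(M)>0$ and $\delta_i>2\gamma_i$ for all $i$.*

*(a) If $n\le7$, $k\ge3$ and some $Y_i$ is a round sphere, then $g$ is conformal to a complete metric of constant positive scalar curvature.*

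*(b) If $n=3$, the same holds on $M$ minus any two points, and on $M$ minus any one point if $k\ge2$.*

As in [19], we place an infinite chain of finite-volume solutions along each end. In case (I) the chains attach to a minimizer on $M$. In case (II) they attach to a small combination of the $\psi_j$, just as Green functions are used for punctures in [16] and [4, Section 6].

The difficulty is that the links of the chain, which are Yamabe minimizers on $\mathcal C_i$, are not explicit and may be neither unique nor nondegenerate. The variational gluing of Séré [20] and Coti Zelati–Rabinowitz [10] tolerates degeneracy, but it requires an isolation condition which translation invariance violates. We enclose the minimizers in a finite-dimensional family and cut each chain off after $N$ links, pulling on the last link with a prescribed force. Ważewski's retract principle [9] then gives an equilibrium, with estimates independent of $N$.

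Section 2 builds the finite-dimensional families, and Section 3 assembles them into an approximate solution. Section 4 contains the linear estimate. We prove Theorem 1.1 and Corollary 1.3 in Section 5.

On a product end over the round sphere, every complete solution is asymptotic to a periodic one [5]. Since our links can be chosen independently, we can show in Section 6 that this fails for other cross-sections.

**Theorem 1.4.** *For each $n\ge4$ there is an $n$-manifold with exact product ends and a solution of (1.1), with $0<\inf u\le\sup u<\infty$, which on one end is not asymptotic to any function periodic in $t$.*

## 2. Preliminaries

After a conformal change by a factor $1+O(e^{-\delta_it})$, we may assume that $g$ and $dt^2+h_i$ have the same volume form on $E_i$. This affects neither the hypotheses nor the conclusions. We drop the index $i$ when only one end is involved.

### 2.1. The conformal Laplacian

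This subsection applies to $M$ and also to each $\mathcal C_i$, viewed as a manifold with two ends.

The essential spectrum of $L$ begins at $\min\gamma_i^2$, and $\Lambda(M)>0$ excludes nonpositive eigenvalues. Hence $L$ is coercive on $H^1$, and $G=L^{-1}$ preserves positivity. We will use the standard expansion on a cylindrical end [14]: if $v\in H^1(E_i)$ and $Lv=O(e^{-\beta t})$ with $\beta>\gamma_i$, then
$$v=ae^{-\gamma_it}\varphi_i+O(e^{-\beta't})\quad\text{in }C^1,\qquad\text{for some }a\in\mathbf R,\ \beta'>\gamma_i.\tag{2.1}$$

Let $\chi_i$ be a cutoff supported in $E_i$ and equal to $1$ for $t\ge1$. Let $\chi_0\ge0$ be smooth, nonzero and supported in $M_0$. Since $\delta_i>\gamma_i$, we can define
$$\psi_0=G\chi_0,\qquad\psi_i=\chi_ie^{\gamma_it}\varphi_i-GL(\chi_ie^{\gamma_it}\varphi_i).$$
These functions are positive by the maximum principle. By Green's identity, the coefficient of $\psi_0$ in (2.1) on $E_i$ is $\int\chi_0\psi_i>0$. The maximum principle also gives $\psi_i\ge c\psi_0$. If every $\delta_i>2\gamma_i$, then (2.1) yields (1.2), with $A_{ij}>0$ for $i\ne j$. Green's identity shows that $A$ is symmetric.

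Let $\omega_0$ equal $1$ on $M_0$ and $e^{-\gamma_it}$ on $E_i$. On a cylinder, take $\omega_0=e^{-\gamma|t|}$. For $s\ge0$ set
$$\omega_{i,s}=e^{-\gamma_i|t-s|}\ \text{ on }E_i,\qquad\omega_{i,s}=e^{-\gamma_is}\omega_0\ \text{ elsewhere}.$$
Then $\omega_{i,0}=\omega_0$, and $\omega_{i,s}$ is uniformly comparable to $\min(e^{-\gamma_is}\psi_i,\,e^{\gamma_is}\psi_0)$. Let $\mathcal X$ be the space of continuous functions with finite norm $\sup|v|/\omega_0$. Let $\mathcal X_+$ be the open subset where $\inf v/\omega_0>0$.

**Lemma 2.1.** *Let $S_{i,s}=[s,s+1]\times Y_i$ and $r>1$. Uniformly in $s$,*
$$G1_{S_{i,s}}\le C\omega_{i,s},\qquad G(\omega_{i,s}^r)\le C\omega_{i,s}.$$
*If $|V|\le C\omega_0^{p-1}$, then $v\mapsto G(Vv)$ is compact on $\mathcal X$.*

*Proof.* Coercivity and local estimates bound $G1_{S_{i,s}}$ uniformly. Outside the slab, compare it with multiples of $e^{-\gamma s}\psi_i$ and of $e^{\gamma s}\psi_0$. This proves the first inequality, and likewise $G1_{M_0}\le C\omega_0$.

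Now sum over slabs, using $\omega_{i,m}\le e^{\gamma_i|m-s|}\omega_{i,s}$. The series converge because $r>1$. This gives first $G(\omega_0^r)\le C\omega_0$ and then the second inequality.

For compactness, fix $r<p$ and split $V$ into a compactly supported part and a tail. The tail contributes an operator of small norm. The other part contributes a compact operator, by local estimates and comparison with $\psi_0$. ∎

### 2.2. Ground states

Let $X$ be either $\mathcal C_i$ with $Y_i$ not a round sphere, or $M$ under hypothesis (I). By [1, Theorem D], $\Lambda(\mathcal C_i)=\Lambda(\mathbf S^n)$ only if $Y_i$ is a round sphere. So $\Lambda(X)<\Lambda(\mathbf S^n)$ in both cases.

A *ground state* is a positive minimizer $U\in H^1(X)$ of the Yamabe quotient, normalized by $LU=U^p$. Equivalently, $\|U\|_{L^{p+1}}^{p-1}=\Lambda(X)$. For product ends their existence is proved in [1]. We also need compactness, which follows from Lions's concentration-compactness argument [15].

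**Lemma 2.2.** *Ground states exist and belong to $\mathcal X_+$. Any sequence of them has a subsequence converging in $\mathcal X$ to a ground state, after translations if $X$ is a cylinder.*

*Proof.* Take a minimizing sequence $u_m\ge0$ with $\|u_m\|_{L^{p+1}}^{p-1}=\Lambda(X)$ and $Lu_m-u_m^p\to0$ in $H^{-1}$. Summing the Sobolev inequality over the unit slabs $S$ (and $M_0$) gives
$$\int u_m^{p+1}\le C\sup_S\|u_m\|_{L^{p+1}(S)}^{p-1}\|u_m\|_{H^1}^2.$$
So $\|u_m\|_{L^{p+1}(S_m)}\ge c$ for some $S_m$. If the $S_m$ diverge, translate them to a fixed position. A subsequence of $u_m$ converges weakly to a solution $U$ on the limit space $X'$.

Suppose that $U=0$. Let $\chi$ be a compactly supported cutoff equal to $1$ on $S_m$. Testing with $\chi^2u_m$ and using Hölder's inequality gives
$$\int\chi u_mL(\chi u_m)\le\Lambda(X)\|\chi u_m\|_{L^{p+1}}^2+o(1).$$
Since $\chi u_m\to0$ in $L^2$, Aubin's Sobolev inequality [2] bounds the left side below by $\Lambda(\mathbf S^n)\|\chi u_m\|_{L^{p+1}}^2-o(1)$. This is a contradiction.

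Thus $U\ne0$, and $\Lambda(X')\le\|U\|_{L^{p+1}}^{p-1}\le\Lambda(X)$. When $X=M$, hypothesis (I) now shows that the $S_m$ do not diverge. In either case $X'=X$, the norms converge, and $u_m\to U$ in $H^1$.

If the $u_m$ are ground states, the Brezis–Kato argument [3] makes this convergence uniform. For $1/p<\vartheta<1$, the barriers $e^{-\vartheta\gamma t}\varphi$ then give $u_m\le C\omega_0^\vartheta$. Hence $|u_m^p-U^p|\le o(1)\omega_0^r$ for $1<r<p\vartheta$, and Lemma 2.1 gives convergence in $\mathcal X$. Finally, $U=G(U^p)\ge c\psi_0$. ∎

### 2.3. Model families

Let $\mathcal E(u)=\int\big(\frac12uLu-\frac{u^{p+1}}{p+1}\big)$. Given functions $\zeta_0,\dots,\zeta_d,\zeta_*$ and $z\in\mathbf R^d$, put
$$\mathcal Z_z=\operatorname{span}\{\zeta_*,\ \zeta_1-z_1\zeta_0,\ \dots,\ \zeta_d-z_d\zeta_0\}.$$
The function $\zeta_*$ fixes the translation on a cylinder, and we omit it on $M$. Orthogonality always refers to $L^2$, and $\partial_\nu$ is the outward normal derivative.

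**Proposition 2.3.** *Let $X=\mathcal C_i$, or let $X=M$ under hypothesis (I). There are linearly independent functions $\zeta_0\ge0,\zeta_1,\dots,\zeta_d,\zeta_*$ in $C_c^\infty(X)$, a nonempty compact smooth domain $B\subset\mathbf R^d$, and a smooth map $z\mapsto U_z\in\mathcal X_+$ defined near $B$, with the following properties.*

*(a) $U_z\perp\mathcal Z_z$ and $LU_z-U_z^p\in\mathcal Z_z$. On a cylinder, $\int\zeta_*\partial_tU_z\ne0$.*

*(b) If $w$ is bounded, $w\perp\mathcal Z_z$ and $Lw-pU_z^{p-1}w\in\mathcal Z_z$, then $w=0$.*

*(c) If $X$ is not a round cylinder, then $e(z)=\mathcal E(U_z)$ satisfies $\partial_\nu e>0$ on $\partial B$. Given a nonempty open and closed subset $\mathcal K$ of the ground states, we can choose $B$ so that the $U_z$, $z\in B$, are as close to $\mathcal K$ as we like.*

*(d) If $X$ is a round cylinder, then $LU_z=U_z^p$ and $\partial_\nu a^\pm<0$ on $\partial B$.*

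Here $a^\pm(z)$ is the coefficient of $e^{-\gamma|t|}\varphi$ in the expansion (2.1) of $U_z$ as $t\to\pm\infty$. It is smooth and positive, since $z\mapsto U_z$ is smooth with values in $\mathcal X_+$.

*Proof.* A function $w$ as in (b) lies in $H^1$. Indeed, outside a compact set we can compare it with $(Ce^{-\gamma t/2}+\epsilon e^{\gamma t/2})\varphi$ and let $\epsilon\to0$. Until Step 4 we assume that $X$ is not a round cylinder.

*Step 1: fixing translations.* If $X=M$, let $\mathcal G$ be the set of all ground states. On a cylinder, the ground states with $\int tU=0$ form a compact set. Let $\zeta_*$ be $t$ times a cutoff on a large scale. Then $s\mapsto\int U(t-s,\cdot)\zeta_*$ is uniformly close in $C^1[-1,1]$ to $s\int U$. It therefore has exactly one zero in $[-1,1]$, which is simple and close to $0$. Let $\mathcal G$ be the compact set of the corresponding translates. Any ground state near $\mathcal G$ and orthogonal to $\zeta_*$ belongs to $\mathcal G$.

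*Step 2: choosing the constraints.* Extend $\zeta_*,\zeta_0$ to a linearly independent sequence in $C_c^\infty$ with dense span in $L^2$. Let $\mathcal V_d\subset H^1$ be the orthogonal complement of $\zeta_*,\zeta_0,\dots,\zeta_d$. The embedding $H^1\subset L^2(\omega_0^{p-1}dv)$ is compact, so
$$\int\omega_0^{p-1}w^2\le\epsilon_d\int wLw\quad\text{for }w\in\mathcal V_d,\qquad\text{with }\epsilon_d\to0.\tag{2.2}$$
For $U\in\mathcal G$ set $z_\alpha(U)=\int U\zeta_\alpha\big/\int U\zeta_0$. The orthogonal complement of $\mathcal Z_{z(U)}$ in $H^1$ is then $\mathbf RU\oplus\mathcal V_d$.

For large $d$, the bilinear form $Q$ of $L-pU^{p-1}$ is positive definite on $\mathcal V_d$, while $Q(U,U)<0$. Suppose that $w=\lambda U+w'$ is as in (b), with $w'\in\mathcal V_d$. Testing with $w'-\lambda U$ gives $Q(w',w')=\lambda^2Q(U,U)$, so $w=0$.

The map $z(\cdot)$ is also injective on $\mathcal G$ for large $d$. If $z(U')=z(U)$, write $U'=\lambda U+w'$ with $w'\in\mathcal V_d$ and $C^{-1}\le\lambda\le C$. Since $\int U'^{p+1}=\int U^{p+1}$, (2.2) gives $|\lambda-1|\le C\sqrt{\epsilon_d}\|w'\|_{H^1}$. Testing the identity
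$$Lw'=U'^p-(\lambda U)^p+(\lambda^p-\lambda)U^p$$
with $w'$ gives $\|w'\|_{H^1}^2\le C\epsilon_d\|w'\|_{H^1}^2$. Hence $U'=U$. We fix such a $d$.

*Step 3: the family and the domain.* Consider the system
$$v=G(v^p+\xi),\qquad v\perp\mathcal Z_z,\qquad(v,\xi)\in\mathcal X_+\times\mathcal Z_z.$$
It is smooth in $(v,\xi,z)$, because $v/\omega_0$ is bounded away from zero. At $(U,0,z(U))$, its linearization in $(v,\xi)$ has Fredholm index zero by Lemma 2.1 and is injective by Step 2. Near these points the solutions therefore form a manifold on which $z$ is a local diffeomorphism. Since $z$ is injective on the compact set $\mathcal G$, it is injective nearby. We obtain a single smooth family $U_z$ near $z(\mathcal G)$, satisfying (a) and (b).

By (a), $\int U_zLU_z=\int U_z^{p+1}$. Hence $e(z)\ge e_0:=\frac1n\Lambda(X)^{n/2}$, and near $z(\mathcal G)$ equality holds exactly on $z(\mathcal G)$. Take a small neighborhood $\mathcal O$ of $z(\mathcal G\cap\mathcal K)$ whose closure meets no other point of $z(\mathcal G)$. By Sard's theorem, $e$ has a regular value $c$ with $e_0<c<\min_{\partial\mathcal O}e$. The domain $B=\mathcal O\cap\{e\le c\}$ satisfies (c).

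*Step 4: the round cylinder.* If $Y$ is a sphere of radius $\rho$, use the standard solutions
$$U^b=c\Big(\sqrt{1+|b|^2}\cosh(t/\rho)-b\cdot\theta\Big)^{-\frac{n-2}{2}},\qquad b\in\mathbf R^n,\quad\theta\in\mathbf S^{n-1}.$$
Take $\zeta_0$ to be an even function of $t$, and put $\zeta_*=t\zeta_0$ and $\zeta_\alpha=\theta_\alpha\zeta_0$ for $1\le\alpha\le n$. Then $b\mapsto z(U^b)$ is an $O(n)$-equivariant diffeomorphism near $0$. This defines $U_z$ and gives (a).

The $H^1$ kernel of the linearization at $U^0$ corresponds to the first spherical harmonics on $\mathbf S^n$. It is spanned by the derivatives of $U^b$ in $t$ and $b$, and it pairs nondegenerately with $\mathcal Z_0$. This proves (b) at $z=0$, and hence nearby. Finally, $a^\pm$ is a positive multiple of $(1+|b|^2)^{-(n-2)/4}$, so a small ball $B$ satisfies (d). ∎

For $\xi\in\mathcal Z_z$, let $\mu_\alpha(\xi)$ denote the coefficient of $\zeta_\alpha-z_\alpha\zeta_0$. Differentiating the relation $U_z\perp\mathcal Z_z$ gives
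$$\int\xi\,\partial_{z_\alpha}U_z=\mu_\alpha(\xi)\int U_z\zeta_0,\qquad\partial_{z_\alpha}e=\mu_\alpha(LU_z-U_z^p)\int U_z\zeta_0.\tag{2.3}$$

## 3. The Approximate Solution

We first transplant one link to $M$. Given a model function $U_z$ on $\mathcal C_i$, put $U^s=U_z(t-s,\cdot)$. Let $F^s$ equal $L_{\mathcal C_i}U^s$ on $E_i$ and zero elsewhere.

**Lemma 3.1.** *Uniformly for $z\in B$,*
$$|GF^s-U^s|\le Ce^{-\gamma\min(t,s)}\omega_{i,s}\quad\text{on }E_i,\tag{3.1}$$
$$e^{\gamma s}GF^s\to a^-(z)\psi_i\quad\text{locally uniformly on }M\text{ as }s\to\infty.\tag{3.2}$$
*For large $s$, we have $c\,\omega_{i,s}\le GF^s\le C\omega_{i,s}$ on $M$.*

*Proof.* We have $GF^s-\chi_iU^s=Gf_s$, where $f_s=F^s-L(\chi_iU^s)$. The function $f_s$ vanishes off $E_i$ and satisfies $|f_s|\le Ce^{-\delta t}\omega_{i,s}$. By Lemma 2.1, on $E_i$,
$$|Gf_s|\le C\sum_{m\ge0}e^{-\delta m-\gamma|m-s|-\gamma|t-m|}\le C\omega_{i,s}\sum_{m\ge0}e^{-\delta m-2\gamma(\min(t,s)-m)_+}.$$
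Since $\delta>\gamma$, this proves (3.1).

Next, $e^{\gamma s}f_s$ converges pointwise to $-a^-L(\chi_ie^{\gamma t}\varphi)$ and is dominated by $Ce^{(\gamma-\delta)t}$. This proves (3.2).

The final bounds follow from (3.1) far out on $E_i$, from (3.2) on compact sets, and from the maximum principle on the other ends. ∎

Fix $N\ge2$. For $1\le i\le k$ and $1\le j\le N$, choose a length $T_{ij}$ and put $t_{ij}=T_{i1}+\dots+T_{ij}$. Also choose a parameter $z_{ij}\in B_{ij}$, where the domains $B_{ij}$ come from a fixed finite collection given by Proposition 2.3.

For $J=(i,j)$, let $U_J$, $F_J$ and $\mathcal Z_J$ be the objects with parameter $z_J$, translated to $t=t_J$ and extended by zero off $E_i$. Put $\omega_J=\omega_{i,t_J}$. In case (I) we add an index $J=0$ for the model family on $M$, with $F_0=LU_0$ and weight $\omega_0$. The *center* of $J$ is $\{t_J\}\times Y_i$, or $M_0$ if $J=0$.

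Define
$$\bar u=\sum_JGF_J,\qquad\bar\xi_J=F_J-U_J^p\in\mathcal Z_J,\qquad\omega=\sum_J\omega_J.$$
Fix $r\in(1,p)$ and use the norms
$$\|v\|=\sup|v|/\omega,\qquad\|f\|'=\sup|f|/\omega^r.$$
Let $\Pi_J$ be the orthogonal projection onto $\mathcal Z_J$. From now on, constants are independent of $N$ and of the parameters, and $o(1)$ tends to zero uniformly as $\min T_{ij}\to\infty$.

Summing geometric series gives $\omega\le C\max_J\omega_J$. Lemma 2.1 therefore implies
$$\|Gf\|\le C\|f\|'.\tag{3.3}$$
For fixed $\epsilon>0$ and large $T_{ij}$, the set $\{\omega\ge\epsilon\}$ lies within a bounded distance of the centers.

**Lemma 3.2.** *We have $c\,\omega\le\bar u\le C\omega$, and*
$$\Big\|\bar u^p-\sum_JU_J^p\Big\|'+\max_J|\Pi_J\bar u|=o(1).$$

*Proof.* The first claim follows from Lemma 3.1. Within a bounded distance of the center of $J$, we have $\bar u=U_J+o(1)$, and the other $U_{J'}$ sum to $o(1)$. This controls $\Pi_J\bar u$ and the error on $\{\omega\ge\epsilon\}$. Elsewhere the error is at most $C\omega^p\le C\epsilon^{p-r}\omega^r$. ∎

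## 4. Linear Analysis

**Proposition 4.1.** *Suppose that $\min T_{ij}$ is large. Given $f$ with $\|f\|'<\infty$ and $b_J\in\mathcal Z_J$, the system*
$$v=G\Big(p\bar u^{p-1}v+\sum_J\eta_J+f\Big),\qquad\Pi_Jv=b_J$$
*has a unique solution $v\in\mathcal X$, $\eta_J\in\mathcal Z_J$. It satisfies*
$$\|v\|+\max_J|\eta_J|\le C\big(\|f\|'+\max_J|b_J|\big).$$

*Proof.* For fixed parameters, $\|\cdot\|$ is equivalent to the norm of $\mathcal X$, and the system has index zero by Lemma 2.1. So it suffices to prove the estimate.

Suppose that it fails. Then there is a sequence with $\min T_{ij}\to\infty$, and with arbitrary $N$, along which the left side equals $1$ and $\|f\|'+\max|b_J|\to0$.

Choose any index $J$ for each term of the sequence, and translate its center to a fixed position. Along a subsequence, $z_J\to z$, $\eta_J\to\eta$, and $v\to w$ locally uniformly. The limit satisfies
$$|w|\le\omega_0,\qquad w\perp\mathcal Z_z,\qquad Lw-pU_z^{p-1}w=\eta.$$
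Proposition 2.3(b) gives $w=0$, and hence $\eta=0$.

The choice of $J$ was arbitrary. Therefore $\max|\eta_J|\to0$, and $v\to0$ uniformly on each set $\{\omega\ge\epsilon\}$. On its complement, $|\bar u^{p-1}v|\le C\epsilon^{p-r}\omega^r$. Thus the argument of $G$ tends to zero in $\|\cdot\|'$. By (3.3), $\|v\|\to0$, which is a contradiction. ∎

## 5. Nonlinear Analysis

### 5.1. The projected equation

**Proposition 5.1.** *If $\min T_{ij}$ is large, there are $u\in\mathcal X_+$ and $\xi_J\in\mathcal Z_J$, depending smoothly on the parameters, such that*
$$Lu=u^p+\sum_J\xi_J,\qquad\Pi_Ju=0,\qquad\|u-\bar u\|+\max_J|\xi_J-\bar\xi_J|=o(1).$$
*Moreover, $u\ge c\,\omega$ and $|u|+|\nabla u|+|\nabla^2u|\le C\omega$.*

*Proof.* Write $u=\bar u+v$ and $\xi_J=\bar\xi_J+\eta_J$. We must solve the system of Proposition 4.1 with $b_J=-\Pi_J\bar u$ and
$$f=\bar u^p-\sum_JU_J^p+\mathcal R(v),\qquad\mathcal R(v)=(\bar u+v)^p-\bar u^p-p\bar u^{p-1}v.$$
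Since $\bar u$ is comparable to $\omega$, small $v_1,v_2$ satisfy
$$\|\mathcal R(v_1)-\mathcal R(v_2)\|'\le C(\|v_1\|+\|v_2\|)\|v_1-v_2\|.$$
By Lemma 3.2, we obtain a contraction on a ball of fixed small radius, whose fixed point has size $o(1)$.

The equations $u=G(u^p+\sum\xi_J)$ and $\Pi_Ju=0$ are smooth in the unknowns and the parameters. Their linearization at $u$ still satisfies the estimate of Proposition 4.1. So the implicit function theorem gives smooth dependence. The derivative bounds follow from interior estimates. ∎

It remains to choose the parameters so that the $\xi_J$ vanish, except at the last links. Given $\tau_1,\dots,\tau_k>0$, define
$$W=\mathcal E(u)-\sum_i\tau_it_{iN}.$$
Differentiating the constraints $\Pi_Ju=0$ gives
$$\partial_{z_{J,\alpha}}W=\mu_\alpha(\xi_J)\int u\,\zeta_{0,J},\qquad\partial_{t_J}\mathcal E(u)=-\int\xi_J\,\partial_tu,\tag{5.1}$$
where $\zeta_{0,J}$ is the translate of $\zeta_0$. Comparison with (2.3) yields
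$$\nabla_{z_J}W=\nabla e(z_J)+o(1).\tag{5.2}$$

Increasing $T_{ij}$ moves all the links $(i,l)$ with $l\ge j$. Let the section $t=\sigma$ separate the supports of these $\xi_{il}$ from the others. Since $\mathcal H_i'=\int_{Y_i}(L_{\mathcal C_i}u-u^p)\partial_tu$, we obtain
$$\begin{aligned}\partial_{T_{ij}}W&=-\int_{E_i\cap\{t>\sigma\}}(Lu-u^p)\partial_tu-\tau_i\\&=\mathcal H_i(\sigma)-\tau_i+O\Big(\int_\sigma^\infty e^{-\delta_it}\omega^2\,dt\Big).\end{aligned}\tag{5.3}$$

### 5.2. The range of the parameters

Call the neck $(i,j)$ *ordinary* unless $j=1$ and we are in case (II). For an ordinary neck put
$$P_{ij}=\gamma_i\,a^+_{i,j-1}\,a^-_{ij}\,e^{-\gamma_iT_{ij}}.$$
Here $a^\pm_{ij}=a^\pm(z_{ij})$, and $a^+_{i,0}$ is the coefficient of $U_0$ in (2.1) on $E_i$. We restrict $T_{ij}$ by
$$K^{-1}\tau_i\le e^{-\gamma_iT_{ij}}\le K\tau_i.\tag{5.4}$$
The constant $K$ is fixed so large that, for all values of the $z_J$, we have $P_{ij}\ge2\tau_i$ at the smallest allowed $T_{ij}$ and $P_{ij}\le\tau_i/2$ at the largest.

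In case (I), the $\tau_i$ are arbitrary small positive numbers. Case (II) requires one algebraic fact.

**Lemma 5.2.** *Under (II), the cone $\{q>0,\ Aq>0\}$ is nonempty. The polynomial*
$$D(q)=\det\big(\operatorname{diag}(Aq)+\operatorname{diag}(q)A\big)$$
*is nonzero on an open dense subset of this cone.*

*Proof.* By the Perron–Frobenius theorem, the largest eigenvalue of $A$ has a positive eigenvector. This vector lies in the cone. It remains to show that $D\not\equiv0$.

At the $j$th coordinate vector, $D=2A_{jj}\prod_{i\ne j}A_{ij}$. So we may assume that the diagonal of $A$ vanishes, in which case (II) forces $k\ge3$. Multiplying the matrix in the definition of $D$ on the right by $\operatorname{diag}(q)$ gives the matrix of the quadratic form
$$\sum_{i<j}A_{ij}q_iq_j(x_i+x_j)^2.$$
This form is positive definite when $q>0$ and $k\ge3$. ∎

In case (II), fix $\hat q$ in that subset and put $\tau_i=\varepsilon\gamma_i\hat q_i(A\hat q)_i$. Replace the coordinate $T_{i1}$ by $x_i$, where
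$$a^-_{i1}e^{-\gamma_iT_{i1}}=\sqrt\varepsilon\,q_i,\qquad q_i=e^{x_i},$$
and put $P_{i1}=\varepsilon\gamma_iq_i(Aq)_i$. The function
$$\Phi(x)=\sum_i\hat q_i(A\hat q)_i\,x_i-\tfrac12\langle Aq,q\rangle$$
has a critical point at $q=\hat q$, which is nondegenerate because $D(\hat q)\ne0$.

Restrict $x$ to a small cube centered at this point, with edges parallel to eigenvectors of the Hessian. On each pair of opposite faces, $\partial_\nu\Phi$ has the sign of the corresponding eigenvalue. We also take the cube small enough that $Aq>0$ on it.

In both cases, every $P_{ij}$ with $j\le N$ is comparable to $\tau_i$. We put $P_{i,N+1}=0$.

### 5.3. The gradient of the reduced energy

In case (I), $\omega\le C\min(1,\tau_ie^{\gamma_it})$ on $E_i\cap\{t\ge t_{i1}/2\}$. In case (II), $\omega\le C\sqrt{\tau_i}\,e^{\gamma_it}$ on all of $E_i$. The decay hypotheses therefore give $\kappa>0$ such that, on these regions,
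$$e^{-\delta_it}\omega^2\le C\tau_ie^{-\kappa t},\qquad e^{-\delta_it}\omega\le C\sqrt{\tau_i}\,e^{-\kappa t}.\tag{5.5}$$

**Lemma 5.3.** *For every neck, $\partial_{T_{ij}}W=P_{ij}-\tau_i+o(\tau_i)$.*

*Proof.* For the function $(ae^{-\gamma t}+be^{\gamma t})\varphi$, the quadratic part of $\mathcal H$ equals $\gamma ab$.

Let $\sigma=t_{ij}-T_{ij}/2$ be the midpoint of an ordinary neck. Only the two adjacent terms of $\bar u$ contribute there at leading order. By (2.1), (3.1) and Proposition 5.1,
$$e^{\gamma T_{ij}/2}u(\sigma+t,\cdot)=\big(a^+_{i,j-1}e^{-\gamma t}+a^-_{ij}e^{\gamma t}\big)\varphi+o(1)\tag{5.6}$$
for bounded $t$. The second derivative bounds make this an estimate in $C^1$. Hence $\mathcal H_i(\sigma)=P_{ij}+o(\tau_i)$. The claim follows from (5.3) and (5.5), since $\sigma\to\infty$.

For the first neck in case (II), (3.2) gives
$$\varepsilon^{-1/2}u=\sum_lq_l\psi_l+o(1)\quad\text{in }C^1_{\rm loc}(M).\tag{5.7}$$
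On $E_i$ the sum equals $(q_ie^{\gamma t}+(Aq)_ie^{-\gamma t})\varphi+O(e^{-\beta t})$, for some $\beta>\gamma$. Apply (5.3) and (5.5) with $\sigma$ fixed and divide by $\varepsilon$. The claim follows on letting first $\varepsilon\to0$ and then $\sigma\to\infty$. ∎

On a round end $e$ is constant, so (5.2) gives no sign. There we need the next term.

**Lemma 5.4.** *If $Y_i$ is a round sphere then, with all lengths $T$ held fixed,*
$$\nabla_{z_{ij}}W=-\gamma_i^{-1}\big(P_{ij}\nabla\log a^-_{ij}+P_{i,j+1}\nabla\log a^+_{ij}\big)+o(\tau_i).$$

*Proof.* Put $U=U_{ij}$, $\xi=\xi_{ij}$, $\tau=\tau_i$ and $w=u-U$. Let $\Omega=(\sigma_-,\sigma_+)\times Y$ lie between the midpoints of the two adjacent necks. If $j=N$, take $\sigma_+=\infty$. If the left neck is not ordinary, take $\sigma_-$ to be a large fixed number, which we send to infinity at the end.

On $\Omega$ the functions $u$, $U$ and $\omega$ are comparable. We have
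$$(L_{\mathcal C}-V)w=\xi+(L_{\mathcal C}-L)u,\qquad w\perp\mathcal Z_{ij},$$
where $0\le V\le CU^{p-1}$, and $V-pU^{p-1}=o(1)$ at bounded distance from the center. Also $w=O(\sqrt\tau)$ on $\partial\Omega$.

Let $m=\sqrt\tau+\sup_\Omega|w|+|\xi|$. By (5.5), after translating the center to $0$, any local limit of $w/m$ satisfies the hypotheses of Proposition 2.3(b). So $\xi=o(m)$, and $w=o(m)$ at bounded distance from the center. Far from the center, $(L_{\mathcal C}-V)1\ge\gamma^2/2$. The maximum principle then gives $\sup_\Omega|w|\le C\sqrt\tau+o(m)$.

Consequently $w=O(\sqrt\tau)$ on $\Omega$, and $w=o(\sqrt\tau)$ at bounded distance from the center. With $\dot U=\partial_{z_\alpha}U$, this implies
$$\int_\Omega|\dot U|\,\big|u^p-U^p-pU^{p-1}w\big|\le C\int_\Omega U^{p-1}w^2=o(\tau).$$
Since $L_{\mathcal C}\dot U=pU^{p-1}\dot U$, Green's identity and (5.5) yield
$$\int\xi\dot U=\Big[\int_Y\big(w\,\partial_t\dot U-\dot U\,\partial_tw\big)\Big]_{\sigma_-}^{\sigma_+}+O(\tau e^{-\kappa\sigma_-})+o(\tau).$$
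By (5.6), the integral at $\sigma_+$ is $-\gamma^{-1}P_{i,j+1}\partial_{z_\alpha}\log a^+_{ij}$ to leading order. By (5.6) or (5.7), the integral at $\sigma_-$ is $\gamma^{-1}P_{ij}\partial_{z_\alpha}\log a^-_{ij}$ to leading order. Finally, (2.3) and (5.1) give $\partial_{z_\alpha}W=(1+o(1))\int\xi\dot U$. ∎

### 5.4. Solving the balancing equations

We use the following form of Ważewski's principle.

**Lemma 5.5.** *Let $\mathcal D$ be a product of nonempty compact smooth Euclidean domains, and let $I$ be a product of compact intervals. Suppose that $W$ is smooth near $\mathcal D\times I$, with $\partial_\nu W>0$ on every face of $\partial\mathcal D\times I$ and $\partial_\nu W<0$ on every face of $\mathcal D\times\partial I$. Then $W$ has a critical point in $\mathcal D\times I$.*

*Proof.* Otherwise $|\nabla W|$ has a positive lower bound, so every negative gradient trajectory leaves $\mathcal D\times I$ in bounded time. It can leave only through $\mathcal D\times\partial I$, and it does so transversally as soon as it reaches that set. The exit point therefore depends continuously on the initial point. Restricting this map to $\{z\}\times I$ and projecting to $I$ gives a retraction of $I$ onto $\partial I$, which is impossible. ∎

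*Proof of Theorem 1.1.* Fix the $\tau_i$ so small that the preceding estimates apply. This choice is independent of $N$. We check the sign of $\partial_\nu W$ on each face of the parameter domain.

- At both endpoints of each interval (5.4), it is negative by Lemma 5.3.
- In case (II), Lemma 5.3 gives $\nabla_xW=\varepsilon(\nabla\Phi+o(1))$. So on each pair of opposite faces of the cube it has one strict sign.
- On $\partial B_J$, it is positive by (5.2) and Proposition 2.3(c) if the model is not round. If the model is round, it is positive by Lemma 5.4 and Proposition 2.3(d).

In case (II), the last item must be checked with $x_i$ fixed in place of $T_{i1}$. This adds $\gamma_i^{-1}(\partial_{T_{i1}}W)\nabla\log a^-_{i1}$ to $\nabla_{z_{i1}}W$. In (5.2) the new term is $o(1)$. In Lemma 5.4 it replaces $P_{i1}$ by $\tau_i$. The sign is unchanged in both cases.

Lemma 5.5 now gives a critical point of $W$. By (5.1), all the $\mu_\alpha(\xi_J)$ vanish there. Thus $\xi_0=0$, and each $\xi_{ij}$ is a multiple of the translate of $\zeta_*$. For $j<N$ we also have $\int\xi_{ij}\partial_tu=0$. Since $u$ is close to $U_{ij}$ near the center, Proposition 2.3(a) forces $\xi_{ij}=0$.

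The resulting function $u_N$ solves (1.1) except within a bounded distance of the last centers, and these tend to infinity with $N$. The lengths $T_{ij}$ are bounded independently of $N$. So up to the last centers we have $c(\tau)\le u_N\le C$, with $c(\tau)>0$.

A subsequence of the $u_N$ converges smoothly on compact sets to a solution $u$ on $M$ with the same bounds. By (5.3), $u_N$ satisfies $\mathcal H_i(\sigma)=\tau_i+O(e^{-\delta_i\sigma})$ in each of its necks, uniformly in $N$. Hence $\mathcal P_i(u)=\tau_i$. ∎

*Proof of Corollary 1.3.* We use the positive mass theorem with arbitrary ends [13, 12, 22]. It states that an asymptotically flat end of a complete manifold of nonnegative scalar curvature and dimension $3\le n\le7$ has nonnegative mass.

Suppose that $Y_1$ is round. For $\epsilon>0$, the metric
$$\Big(\psi_1+\epsilon\sum_{j\ge2}\psi_j\Big)^{\frac4{n-2}}g$$
is complete and scalar-flat. Since $\delta_1>2\gamma_1$, (1.2) shows that its first end is asymptotically flat, with mass a positive multiple of $A_{11}+\epsilon\sum_{j\ge2}A_{1j}$. Letting $\epsilon\to0$ gives $A_{11}\ge0$. As $A_{12}>0$, the matrix $A$ has a positive eigenvalue. So (II) holds, which proves (a).

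In dimension three, deleting a point creates, after a conformal change, a round end with $\delta=2>1=2\gamma$. The Yamabe constant stays positive, so (b) follows from (a). ∎

## 6. Ends that are not periodic

We first find a cylinder with two separate families of ground states. Let $n\ge4$.

On $\mathbf H^2\times\mathbf R^m$, the spectrum of $-\Delta+c_nR$ begins at $\frac14-2c_n<0$. Now consider a manifold with cylindrical ends on which $-\Delta+c_nR$ is coercive. Deform its metric inside a ball until it contains a large piece of this product. At some first time the bottom of the spectrum reaches zero. It is then an eigenvalue, since the essential spectrum has not changed. We call the deformation, stopped slightly before that time, a *well*.

**Lemma 6.1.** *There is a metric on $Y=\mathbf S^1\times\mathbf S^{n-2}$ for which $\Lambda(\mathbf R\times Y)>0$ and the set of ground states is a disjoint union of two nonempty closed sets $\mathcal K_1$ and $\mathcal K_2$.*

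*Proof.* Let $Y'$ be $\mathbf R\times\mathbf S^{n-2}$ with a well. On $\mathbf R\times Y'$, use as a test function the limiting eigenfunction times a long cutoff in $t$. This shows that the well can be chosen with
$$0<\Lambda_1:=\Lambda(\mathbf R\times Y')<\Lambda_0:=\Lambda(\mathbf R^2\times\mathbf S^{n-2}).$$

Let $Y$ be $(\mathbf R/2\ell\mathbf Z)\times\mathbf S^{n-2}$ with copies of this well at $0$ and at $\ell$. Divide $Y$ into halves $Y^1$ and $Y^2$ centered at the wells. Choose nonnegative cutoffs with $\phi_0^2+\phi_1^2+\phi_2^2=1$ and gradients $O(1/\ell)$. We require that $\phi_1$ and $\phi_2$ are supported in $Y^1$ and $Y^2$, and that $\phi_0$ vanishes on the wells.

Since $L$ is coercive on both model spaces,
$$\int uLu\ge(1-C\ell^{-2})\sum_a\int\phi_au\,L(\phi_au).$$
In particular $\Lambda(\mathbf R\times Y)>0$ for large $\ell$. Compactly supported test functions give $\Lambda(\mathbf R\times Y)\le\Lambda_1+o(1)$ as $\ell\to\infty$. So a minimizer with $\|u\|_{L^{p+1}}=1$ satisfies
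$$\Lambda_0\|\phi_0u\|_{L^{p+1}}^2+\Lambda_1\big(\|\phi_1u\|_{L^{p+1}}^2+\|\phi_2u\|_{L^{p+1}}^2\big)\le\Lambda_1+o(1).$$
The three squared norms sum to at least $1$, so $\|\phi_0u\|_{L^{p+1}}=o(1)$. With $\vartheta=\int_{\mathbf R\times Y^1}u^{p+1}$, we obtain
$$\vartheta^{2/(p+1)}+(1-\vartheta)^{2/(p+1)}\le1+o(1).$$
For large $\ell$, every minimizer therefore has $\vartheta\ge\frac34$ or $\vartheta\le\frac14$. These conditions define $\mathcal K_1$ and $\mathcal K_2$. An isometry exchanges the two sets, so both are nonempty. ∎

*Proof of Theorem 1.4.* Let $Y$ be as in Lemma 6.1. Let $M$ be $\mathbf R\times Y$ with one compactly supported well, chosen so that $0<\Lambda(M)<\Lambda(\mathbf R\times Y)$. Then (I) holds.

Take a sequence $s_j\in\{1,2\}$ which is not eventually periodic. In the proof of Theorem 1.1, let $B_{1j}$ be a domain given by Proposition 2.3(c) for $\mathcal K_{s_j}$. Pass to a diagonal subsequence of the parameters as $N\to\infty$. Far out on $E_1$, the resulting solution is uniformly as close as we like to
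$$\sum_jV_j(t-t_{1j},\cdot),\qquad V_j\in\mathcal G\cap\mathcal K_{s_j},$$
where the gaps between the $t_{1j}$ are bounded but as large as we like.

By compactness of $\mathcal G$, the $V_j$ decay uniformly and their maxima have a positive lower bound. Moreover, $\mathcal K_1$ and $\mathcal K_2$ are a positive distance apart in the supremum norm.

Suppose that $u(t+T,\cdot)-u(t,\cdot)\to0$ on $E_1$ for some $T>0$. Replacing $T$ by a multiple, we may assume that it exceeds all the gaps. For large $j$, translation by $\pm T$ must carry the $j$th link close to a unique other link, and that link has the same type. Translation by $T$ thus induces an increasing bijection between two tails of $\mathbf N$. Such a bijection has the form $j\mapsto j+m$, and here $m\ge1$. So $s_{j+m}=s_j$ for all large $j$, which is a contradiction. ∎
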